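\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newenvironment{dem}{\par\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medbreak}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\K}{\mathcal K}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ep}{\varepsilon}

\title{The sharp dimension-free Faber--Krahn inequality\\
for K\"ahler manifolds of positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{quotation}
We determine the infimum of the first Dirichlet eigenvalue over all domains of relative volume $v\le 1/e$ in all compact K\"ahler manifolds with $\Ric\ge1$. It is approached by geodesic balls in complex projective spaces of large dimension. We also prove a sharp Saint-Venant inequality for every $v$, and a stability theorem with universal constants.
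\end{quotation}

\section*{Introduction}

A lower bound on Ricci curvature gives a lower bound on the first Dirichlet eigenvalue $\lambda_1^D(\Omega)$ of a domain in terms of its relative volume $\mu(\Omega)=\vol\Omega/\vol M$.

\begin{theo}[B\'erard--Meyer, \cite{BM}]\label{tBM}
Let $M$ be a compact Riemannian manifold with $\Ric\ge1$ and let $\Omega\subset M$ be a regular domain. In the round sphere of the same dimension with $\Ric=1$, let $\Omega^*$ be a ball of the same relative volume as $\Omega$. Then $\lambda_1^D(\Omega)\ge\lambda_1^D(\Omega^*)$.
\end{theo}

J.~Bertrand \cite{Be} studied almost equality when $\Omega^*$ is a hemisphere. He showed that a convex, almost extremal domain is close to a ball, and that $M$ is then close to a spherical suspension. If the dimension is not prescribed, the optimal form of Theorem \ref{tBM} has a half-line of the Gaussian line in place of $\Omega^*$, by the work of A.~Ehrhard \cite{Eh} and of D.~Bakry and M.~Ledoux \cite{BL}.

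These models are not the right ones for K\"ahler manifolds. The first nonzero eigenvalue of a compact K\"ahler manifold with $\Ric\ge1$ satisfies Lichnerowicz's bound $\lambda_1(M)\ge2$ (see \cite{Fut}), whereas that of the Gaussian line is $1$. The volume is maximized by the projective space, by theorems of K.~Fujita \cite{Fu} and K.~Zhang \cite{Zh}. One therefore expects a K\"ahler counterpart of Theorem \ref{tBM}. The proof by comparison along geodesics does not provide it, because the pointwise Laplacian comparison with $\CP^n$ is false under a Ricci bound (see \cite{XZ}, Proposition 1.4).

In this article we prove the optimal K\"ahler inequality without restriction on the dimension, for relative volumes up to $1/e$. The model is the \emph{exterior of a centred disc in the Gaussian complex line}. If this set has measure $v$, its first Dirichlet eigenvalue is
\begin{equation}\label{Lambda}
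\Lambda(v)=\inf_{0\ne F\in C_c^\infty(a,\infty)}
\frac{\int_a^\infty 2x\,F'(x)^2e^{-x}\,dx}{\int_a^\infty F(x)^2e^{-x}\,dx},
\qquad a=\log\frac1v ,
\end{equation}
where $x$ is half the squared distance to the origin. For instance, $\Lambda(e^{-a})=2k$ when $a$ is the largest zero of the Laguerre polynomial of degree $k$.

\begin{theo}\label{tFK}
Let $M$ be a compact K\"ahler manifold with $\Ric\ge1$, and let $\Omega\subset M$ be an open set of relative volume $v\in(0,1/e]$. Then
$$\lambda_1^D(\Omega)\ge\Lambda(v).$$
In particular $\lambda_1^D(\Omega)\ge2$. The bound is optimal for each such $v$: if $B_n$ is a geodesic ball of relative volume $v$ in $\CP^n$, normalized by $\Ric=1$, then $\lambda_1^D(B_n)\to\Lambda(v)$ as $n\to\infty$.
\end{theo}

For Riemannian manifolds of arbitrary dimension, the bound $\lambda_1^D\ge2$ holds only up to the relative volume $0.158\ldots$, the Gaussian measure of $(1,\infty)$. In the K\"ahler case the threshold is $1/e=0.367\ldots$, which is Gr\"unbaum's constant from convex geometry \cite{Gr}. The toric case explains this. On a toric K\"ahler--Einstein manifold with $\Ric=1$, the linear functions of the centred moment map are eigenfunctions with eigenvalue $2$. Applied to their nodal domains, Theorem \ref{tFK} says that a half-space whose boundary passes through the barycentre of the moment polytope contains at least $1/e$ of its volume.

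We deduce Theorem \ref{tFK} from an inequality of Saint-Venant type, which is sharp for all volumes. As $v\to1$ it reduces to Lichnerowicz's bound.

\begin{theo}\label{tSV}
Let $M$ be a compact K\"ahler manifold with $\Ric\ge1$, let $0<v<1$, and let $\varphi\ge0$ be a Lipschitz function with $\mu(\varphi>0)\le v$. Then
\begin{equation}\label{SV}
\frac12\int_M|\nabla\varphi|^2d\mu\ \ge\ \int_M\varphi^2d\mu
+\frac{\log(1/v)-1}{v}\Bigl(\int_M\varphi\,d\mu\Bigr)^2 .
\end{equation}
For each $v$, the coefficient of the last term is optimal.
\end{theo}

The volume $1/e$ plays the part of the hemisphere, and we obtain a stability theorem there. It requires no convexity, and its constants do not depend on the dimension.

\begin{theo}\label{tST}
There are universal constants $\ep_0,C>0$ with the following property. Let $M$ be a compact K\"ahler manifold with $\Ric\ge1$, and let $\Omega$ be a regular domain with
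$$\mu(\Omega)\le1/e,\qquad \lambda_1^D(\Omega)\le2+\ep,\qquad 0<\ep\le\ep_0 .$$
Then $\mu(\Omega)\ge1/e-C\ep$ and $\lambda_1(M)\le2+C\ep^{1/4}$. More precisely, there is a nonzero Lipschitz function $G$ of mean zero such that
$$\int_M|\nabla G|^2d\mu\le(2+C\ep^{1/4})\int_MG^2d\mu,$$
$$\{G>0\}\subset\Omega,\qquad \mu\bigl(\Omega\setminus\{G>0\}\bigr)\le C\ep^{1/2}.$$
\end{theo}

V.~Guedj, B.~Kolev and N.~Yeganefar \cite{GKY} proved the bound $\lambda_1^D\ge2$ for convex domains in K\"ahler manifolds. Theorem \ref{tFK} obtains it from the volume alone. K\"ahler improvements of the Sobolev and Beckner inequalities were found by F.~Baudoin and O.~Munteanu \cite{BaM}; see also \cite{CWW}.

The closest work in method is that of Y.~Xiao and L.~Zhou \cite{XZ}. They reprove Zhang's volume bound by combining the Bochner formulas for $Y$ and $JY$, with coefficients depending on $|Y|$, where $Y$ is a multiple of the gradient of the logarithm of a Green function. We use a combination of the same kind for the solution of a Poisson equation with source $\varphi$. The idea of passing from a Saint-Venant inequality to an eigenvalue inequality, by applying it to functions of the eigenfunction, is due to M.-T.~Kohler-Jobin \cite{KJ}; see \cite{HL} for the Gaussian case.

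We leave two questions open. One is the optimal eigenvalue bound for $v>1/e$, where (\ref{SV}) and the Cauchy--Schwarz inequality only give $\lambda_1^D\ge2\log(1/v)$. The other is whether, in a fixed complex dimension $n$, the balls of $\CP^n$ are extremal among domains of small volume in all K\"ahler manifolds with $\Ric\ge1$.

The first section describes the model and proves a weighted Bochner inequality. Theorems \ref{tSV} and \ref{tFK} are proved in the second section, and Theorem \ref{tST} in the third.

\section{Preliminary results}

\begin{defi}
We denote by $\K$ the class of compact connected K\"ahler manifolds, of any positive dimension, with $\Ric\ge1$.
\end{defi}

Integrals and $L^p$ norms on $M\in\K$ are taken with respect to the normalized volume $\mu$. We write $J$ for the complex structure, and $\Delta=\dv\nabla$. A regular domain is a connected open set with smooth boundary.

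\subsection{The Gaussian model and projective spaces}

The function $\Lambda$ is nonincreasing by its definition. For real $j\ge1$, let $F_j(x)$ be Tricomi's function $U(-j,1,x)$ (\cite{NIST}, Chapter 13). It solves
\begin{equation}\label{lag}
(xe^{-x}F_j')'=-je^{-x}F_j\qquad\text{on }(0,\infty),
\end{equation}
with $F_j\sim x^j$ and $F_j'\sim jx^{j-1}$ at infinity. In particular $F_1=x-1$.

\begin{lem}\label{lmodel}
The function $F_j$ has a largest zero $a_j\ge1$, and $v_j=e^{-a_j}$ satisfies $\Lambda(v_j)=2j$. For $0<s<v_j$ and $x=\log(1/s)$, put
$$\Phi_0(s)=\int_x^\infty F_j(t)e^{-t}dt,\qquad
P_0(s)=\frac{\Phi_0'(s)}{\Phi_0(s)},\qquad R_0(s)=\frac{x-1}{sx}.$$
Then $0<P_0\le R_0$ and $(jR_0-P_0)'=P_0^2-jR_0^2$.
\end{lem}

\begin{dem}
Equation (\ref{lag}) for $F_j$ and $F_1$ gives
\begin{equation}\label{wr}
xe^{-x}\bigl((x-1)F_j'-F_j\bigr)=(j-1)\int_x^\infty(t-1)F_j(t)e^{-t}dt .
\end{equation}
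Taking $x=1$ shows that $F_j$ cannot be positive on all of $[1,\infty)$. So $a_j$ exists and $a_j\ge1$. On $(a_j,\infty)$, the function $F_j$ is a positive Dirichlet eigenfunction of finite energy, hence $\Lambda(v_j)=2j$.

We have $\Phi_0'(s)=F_j(x)>0$. By (\ref{wr}), $F_j/(x-1)$ is nondecreasing on $(a_j,\infty)$. Therefore
$$\Phi_0(s)\ge\frac{F_j(x)}{x-1}\int_x^\infty(t-1)e^{-t}dt=\frac{F_j(x)}{R_0(s)},$$
which is $P_0\le R_0$. Finally $\Phi_0=sxF_j'(x)/j$ by (\ref{lag}), so $\Phi_0''=-j\Phi_0/(s^2x)$. Thus $P_0'+P_0^2=-j/(s^2x)$, while $R_0'+R_0^2=-1/(s^2x)$.
\end{dem}

The next lemma gives the optimality statements of the introduction.

\begin{lem}\label{lCP}
Let $0<v<1$, and let $B_n$ be a geodesic ball of relative volume $v$ in $\CP^n$ with $\Ric=1$. Then $\limsup_n\lambda_1^D(B_n)\le\Lambda(v)$. Moreover, the last coefficient in (\ref{SV}) cannot be increased.
\end{lem}

\begin{dem}
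In homogeneous coordinates let $x=(n+1)|\zeta_0|^2/|\zeta|^2$. The superlevel sets of $x$ are geodesic balls, and
$$|\nabla x|^2=2x\Bigl(1-\frac x{n+1}\Bigr),\qquad
\mu(x>t)=\Bigl(1-\frac t{n+1}\Bigr)^n\quad(0\le t\le n+1).$$
So we may take $B_n=\{x>t_n\}$ with $t_n\to a=\log(1/v)$. The law of $x$ converges to $e^{-x}dx$, with uniformly exponential tails. The test functions $F(x)$, for $F\in C_c^\infty(a,\infty)$, give the first assertion. For $\varphi_n=(x-t_n)_+$ we get
$$\int\varphi_n\to v,\qquad\int\varphi_n^2\to2v,\qquad
\frac12\int|\nabla\varphi_n|^2\to(a+1)v .$$
Both sides of (\ref{SV}) then tend to $(a+1)v$.
\end{dem}

\subsection{Bochner formulas}\label{sB}

Let $M\in\K$ and let $u$ belong to $W^{3,p}(M)$ for all $p<\infty$. In particular $u$ is $C^2$. Put $Y=\nabla u$, and let $S=\nabla Y$ be the Hessian, viewed as a symmetric endomorphism.

\begin{lem}\label{lB}
Almost everywhere on $M$,
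\begin{align*}
\dv(\Delta u\,Y-SY)&=(\Delta u)^2-|S|^2-\Ric(Y,Y),\\
\dv(-JSJY)&=\langle-JSJ,S\rangle-\Ric(Y,Y).
\end{align*}
\end{lem}

\begin{dem}
By approximation we may assume that $u$ is smooth. Every vector field $T$ satisfies
$$\dv(\nabla_TT)=\tr(\nabla T\circ\nabla T)+\Ric(T,T)+T(\dv T).$$
The choice $T=Y$ gives the first formula. For $T=JY$ we have $\nabla T=JS$, $\dv T=0$ and $\Ric(T,T)=\Ric(Y,Y)$, which gives the second.
\end{dem}

We now choose weights for these two formulas. Fix $0<v<1$ and $a=\log(1/v)$. For $x\ge0$, put $y=\min(x,a)$ and
$$\chi(x)=v(e^y-1)+(x-a)_+,\qquad
\omega(x)=\frac1x\int_0^x\chi,\qquad \psi=\chi-\omega=x\omega'.$$
The function $\chi$ is convex and $C^1$, with $\chi(0)=0$. Consider the positive measure $\pi=v\delta_0+ve^s\mathbf 1_{(0,a)}\,ds$ and its moments $m_i(x)=\int_{[0,x]}s^i\,d\pi(s)$. Explicitly,
\begin{equation}\label{mom}
\begin{aligned}
m_0&=\chi'=ve^y,\\
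m_1&=x\chi'-\chi=(y-1)m_0+v,\\
m_2&=x^2\chi'-2x\psi=\bigl((y-1)^2+1\bigr)m_0-2v .
\end{aligned}
\end{equation}
Since $\pi\ge v\,ds$ on $(0,y)$, we have
\begin{equation}\label{var}
m_2-\frac{m_1^2}{m_0}=\min_{c\in\mathbb R}\int_{[0,x]}(s-c)^2d\pi(s)\ge\frac{vy^3}{12}.
\end{equation}
For $x>0$ put $\theta=2x\chi'/\chi-1$. The convexity of $\chi$ gives $x\chi'\ge\chi$ and $\omega\le\chi/2$. Together with $x\psi'=x\chi'-\psi$, this yields
\begin{equation}\label{signs}
\begin{gathered}
\theta\ge1,\qquad \psi\ge\omega>0,\qquad x\psi'-\psi=\frac{m_2}{x},\\
x\psi'-\theta\omega=(\psi-\omega)\Bigl(\frac{x\chi'}{\chi}-1\Bigr)\ge0 .
\end{gathered}
\end{equation}

The map $x\mapsto\chi(x)^2/(2x)$ is a $C^1$ diffeomorphism of $[0,\infty)$. Indeed its derivative is $\theta\chi^2/(2x^2)$, with limit $v^2/2$ at $0$. We can therefore \emph{define a $C^1$ function $x:M\to[0,\infty)$} by
\begin{equation}\label{defx}
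\frac{\chi(x)^2}{2x}=|\nabla u|^2 .
\end{equation}
From now on $y,\chi,\psi,\omega,\theta,m_i$ are also regarded as functions on $M$. Put $q=\sqrt{2x}$ and $z=|Y|=\chi/q$, and introduce
$$X=\frac{\psi}{z^2}\,(\Delta u\,Y-SY)-\frac{\omega}{z^2}\,JSJY,
\qquad Z=\frac{2x}{\chi}\,Y,\qquad D=\dv Z .$$
The coefficients $\psi/z^2$, $\omega/z^2$ and $2x/\chi$ are $C^1$ functions of $x\in[0,\infty)$, analytic near $0$. Hence $X$ is $W^{1,p}$ and $Z$ is $C^1$ on the whole of $M$, so
\begin{equation}\label{zero}
\int\dv X=\int D=0 .
\end{equation}
On the critical set $\{x=0\}$ we have $S=0$ almost everywhere. Thus $\dv X$, $D$ and $\Delta u$ vanish almost everywhere on that set.

On $\{x>0\}$ put
$$\nu=Y/z,\qquad H=\dv\nu,\qquad b=\partial_\nu\log q,\qquad Q=\dv(\nu/q).$$
Then $Z=q\nu$ and
\begin{equation}\label{DQ}
D=q(H+b),\qquad Q=\frac{H-b}{q},\qquad \partial_\nu x=q\Bigl(\frac D2-xQ\Bigr).
\end{equation}
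It follows that, for every $C^1$ function $k$,
\begin{equation}\label{divk}
\dv\Bigl(k(x)\frac\nu q\Bigr)=k'\,\frac D2-(xk'-k)\,Q .
\end{equation}
We write $\nabla^Tx$ for the component of $\nabla x$ orthogonal to $\nu$.

\begin{prop}\label{pB}
Almost everywhere on $\{x>0\}$,
$$\dv X\le\frac{m_0}4D^2-m_2Q^2-\chi-\frac{m_2}{4x^3}\,|\nabla^Tx|^2 .$$
\end{prop}

\begin{dem}
Let $\xi=J\nu$ and let $\mathcal H=\{\nu,\xi\}^\perp$. Write
$$S\nu=z(\beta\nu+c\,\xi+V),\qquad S\xi=z(c\,\nu+\alpha\xi+U),\qquad U,V\in\mathcal H,$$
and let $zA$ be the block of $S$ on $\mathcal H$. Put $\tilde A=-JAJ$. We have $\Delta u=z(H+\beta)$ and $\nabla\log z=\beta\nu+c\,\xi+V$. The terms of Lemma \ref{lB} are
\begin{align*}
z^{-2}(\Delta u\,Y-SY)&=H\nu-c\,\xi-V,\\
z^{-2}(-JSJY)&=\alpha\nu-c\,\xi-JU,\\
z^{-2}\bigl((\Delta u)^2-|S|^2\bigr)&=H^2+2\beta H-\alpha^2-2c^2-2|V|^2-2|U|^2-|A|^2,\\
z^{-2}\langle-JSJ,S\rangle&=2\alpha\beta-2c^2-4\langle V,JU\rangle+\langle\tilde A,A\rangle .
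\end{align*}
Denote by a dot the derivative $z\frac d{dz}=\frac{2x}\theta\frac d{dx}$. Then $\nabla(\psi/z^2)=z^{-2}(\dot\psi-2\psi)\nabla\log z$, and likewise for $\omega$. Lemma \ref{lB} therefore gives
\begin{equation}\label{full}
\begin{aligned}
\dv X={}&\psi(H^2-\alpha^2)+\dot\psi\,\beta H+\dot\omega\,\alpha\beta\\
&-\dot\chi\,c^2-\bigl[\dot\psi|V|^2+2\psi|U|^2+(2\omega+\dot\omega)\langle V,JU\rangle\bigr]\\
&-\bigl[\psi|A|^2-\omega\langle\tilde A,A\rangle\bigr]-\chi\Ric(\nu,\nu).
\end{aligned}
\end{equation}
We treat the three lines in turn.

We have $\beta=\theta b$, $\dot\omega=2\psi/\theta$ and $\dot\psi=2(x\chi'-\psi)/\theta$. So the first line equals
$$\psi(H-b)^2-\psi(\alpha-b)^2+2x\chi'\,bH .$$
By (\ref{DQ}), $(H-b)^2=2xQ^2$ and $2xbH=D^2/4-x^2Q^2$. By (\ref{mom}), the first line is thus at most $m_0D^2/4-m_2Q^2$.

The bracket in the second line equals
$$\frac2\theta\Bigl[x\psi'|V|^2+\theta\psi|U|^2+(\theta\omega+\psi)\langle V,JU\rangle\Bigr].$$
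By (\ref{signs}), the number $(\theta\omega+\psi)/2$ is at most $\theta\psi$ and at most $x\psi'-m_2/(2x)$. Since $2|\langle V,JU\rangle|\le|V|^2+|U|^2$, the bracket is at least $m_2|V|^2/(x\theta)$. We also have $\dot\chi=2x\chi'/\theta\ge m_2/(x\theta)$ and $\nabla^Tx=(2x/\theta)(c\,\xi+V)$. Hence the second line is at most
$$-\frac{m_2}{x\theta}\bigl(c^2+|V|^2\bigr)=-\frac{\theta m_2}{4x^3}|\nabla^Tx|^2\le-\frac{m_2}{4x^3}|\nabla^Tx|^2 .$$

The third line is at most $-\chi$, because $|\tilde A|=|A|$, $\psi\ge\omega$ and $\Ric\ge1$.
\end{dem}

\section{Domains of prescribed volume}

\subsection{Statement of the result with remainder}\label{sR}

Let $M\in\K$, and let $\varphi\not\equiv0$ and $v$ be as in Theorem \ref{tSV}. Since (\ref{SV}) is homogeneous, we normalize $\varphi$ by
$$\int\varphi=v .$$
Choose a measurable set $E\supset\{\varphi>0\}$ with $\mu(E)=v$, and solve
\begin{equation}\label{poisson}
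\Delta u=v-\varphi\qquad\text{on }M .
\end{equation}
The right-hand side is Lipschitz, so $u\in W^{3,p}$ for all $p<\infty$. We use the notation of Section \ref{sB} for this $u$, and put
$$r=a-y=(a-x)_+,\qquad N=\frac D2+y-1,\qquad\sigma=Q+1 .$$
On $\{x=0\}$ we set $\sigma=0$ and $\nabla^Tx=0$.

These quantities are chosen with the model in mind. There, $\varphi=(x-a)_+$ and the function defined by (\ref{defx}) is the coordinate $x$ of (\ref{Lambda}). Moreover $Z=\nabla x$ and $\sigma=0$. The following theorem contains (\ref{SV}), and bounds the deviation from this situation.

\begin{theo}\label{tR}
Let $\delta=\frac12\int|\nabla\varphi|^2-\int\varphi^2-(a-1)v$. Then
\begin{multline*}
\delta\ \ge\ \frac12\int_E|\nabla\varphi-Z|^2
+\int_E\Bigl[r(\varphi-1)^2+\varphi^2(e^r-1-r)\Bigr]\\
+\frac v{12}\int y^3\sigma^2+\frac v{12}\int_{\{x<a\}}|\nabla^Tx|^2 .
\end{multline*}
In particular $\delta\ge0$.
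\end{theo}

\subsection{Proof of Theorems \ref{tR} and \ref{tSV}}

\subsubsection{The integrated Bochner inequality}

We have $Y=\chi\nu/q$. So (\ref{divk}) and (\ref{mom}) give
$$\Delta u=\frac{m_0D}2-m_1Q=m_0N+v-m_1\sigma .$$
Equation (\ref{poisson}) thus reads
\begin{equation}\label{constraint}
m_0N+\varphi=m_1\sigma .
\end{equation}
This also holds almost everywhere on $\{x=0\}$, where $m_0=v$, $m_1=0$, $N=-1$ and $\varphi=v$.

Next let $k=xm_1-m_2$, so that $k'=m_1$ and $xk'-k=m_2$. The function $k/\chi$ is $C^1$ on $[0,\infty)$ and vanishes at $0$. Hence $X_1=(k/\chi)Y$ is a $C^1$ vector field on $M$. On $\{x>0\}$ it equals $k\nu/q$, and (\ref{divk}) gives
$$2\dv X_1=m_1D-2m_2Q .$$
We add this to Proposition \ref{pB}, and use $Q^2+2Q=\sigma^2-1$. For the last term of that proposition we use $m_2\ge vx^3/3$ when $x<a$. Writing $\mathcal T=\frac v{12}\mathbf 1_{\{x<a\}}|\nabla^Tx|^2$, we obtain
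\begin{align*}
\dv(X+2X_1)+\mathcal T
&\le\frac{m_0}4D^2+m_1D+m_2-\chi-m_2\sigma^2\\
&=m_0N^2+vD-v-(x-a)_+-m_2\sigma^2 .
\end{align*}
The equality follows from (\ref{mom}) and $\chi=m_0-v+(x-a)_+$. Both sides vanish almost everywhere on $\{x=0\}$. We may therefore integrate over $M$, and (\ref{zero}) gives
\begin{equation}\label{IB}
0\ \ge\ v+\int\Bigl[\mathcal T+(x-a)_++m_2\sigma^2-m_0N^2\Bigr].
\end{equation}

\subsubsection{Comparison of $\nabla\varphi$ with $Z$}

We have $\nabla\varphi=0$ almost everywhere outside $E$, and $|Z|^2=2x$. Moreover
$$\int\langle\nabla\varphi,Z\rangle=-\int\varphi D=\int\bigl[2\varphi(y-1)-2\varphi N\bigr].$$
Consequently
\begin{equation}\label{dual}
\frac12\int|\nabla\varphi|^2=\frac12\int_E|\nabla\varphi-Z|^2
+\int\bigl[2\varphi(y-1)-2\varphi N\bigr]-\int_Ex .
\end{equation}
By (\ref{constraint}), (\ref{var}) and $m_0=e^{-r}$,
$$m_2\sigma^2-m_0N^2-2\varphi N
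=\frac{\varphi^2}{m_0}+\Bigl(m_2-\frac{m_1^2}{m_0}\Bigr)\sigma^2
\ge\varphi^2e^r+\frac v{12}y^3\sigma^2 .$$
Also $\int(x-a)_+-\int_Ex\ge-\int_Ey$. Adding (\ref{IB}) and (\ref{dual}), we find
\begin{multline*}
\frac12\int|\nabla\varphi|^2\ge\frac12\int_E|\nabla\varphi-Z|^2+\int\mathcal T+\frac v{12}\int y^3\sigma^2\\
+v+\int_E\bigl[\varphi^2e^r+2\varphi(y-1)-y\bigr].
\end{multline*}
Since $y=a-r$, the last integrand equals
$$\varphi^2+2(a-1)\varphi-a+\bigl[r(\varphi-1)^2+\varphi^2(e^r-1-r)\bigr].$$
As $\int\varphi=\mu(E)=v$, its first three terms have integral $\int\varphi^2+(a-2)v$ over $E$. This proves Theorem \ref{tR}. With Lemma \ref{lCP}, it proves Theorem \ref{tSV}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{tFK}}

The number $\lambda_1^D(\Omega)$ is the infimum of the first eigenvalues of the regular domains contained in $\Omega$, and $\Lambda$ is nonincreasing. We may therefore assume that $\Omega$ is a regular domain, of measure $v\le1/e$. Let $f$ be its positive first eigenfunction, extended by zero, and write $\lambda_1^D(\Omega)=2j$. Theorem \ref{tSV} applied to $f$ gives $j\ge1$. By Lemma \ref{lmodel}, it suffices to prove
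\begin{equation}\label{goal}
v\ge v_j ,
\end{equation}
since then $\Lambda(v)\le\Lambda(v_j)=2j$.

\subsubsection{Reduction to one variable}

The level sets $\{f=t\}$ with $t>0$ have measure zero, because $\Delta f\ne0$ on them. Hence $t\mapsto\mu(f>t)$ is a decreasing homeomorphism from $[0,\max f]$ onto $[0,v]$. Its inverse is the decreasing rearrangement $f^*$. Put
$$\Phi(s)=\int_0^sf^*,\qquad \rho=-df^* .$$
Thus $\rho$ is a finite positive measure without atoms on $[0,v]$.

Let $\gamma$ be a bounded Borel function. We multiply the equation $-\Delta f=2jf$ by $\int_0^f\gamma$ and integrate. This gives
\begin{equation}\label{energy}
\int\gamma(f)|\nabla f|^2=2j\int_0^{\max f}\gamma(t)\Bigl(\int_{\{f>t\}}f\Bigr)dt
=2j\int_0^v\gamma(f^*)\,\Phi\,d\rho .
\end{equation}

Let $h$ be the continuous solution on $[0,v]$ of the Volterra equation
\begin{equation}\label{volterra}
h(s)=1-\int_0^s\frac{K}{j\Phi}\,d\rho,\qquad K(s)=\int_0^sh .
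\end{equation}
It exists by Picard iteration. Indeed $\Phi(s)\ge s\Phi(v)/v$ by concavity, so $|K(s)|/\Phi(s)$ is bounded by a constant times $\sup_{[0,s]}|h|$. We can write $h=\Gamma\circ f^*$, where $\Gamma$ is Lipschitz and $\Gamma'\circ f^*=K/(j\Phi)$.

\begin{lem}\label{lR}
On $(0,v]$ we have $K>0$, and the functions $R=h/K$ and $P=f^*/\Phi$ satisfy
$$R(s)\ge\frac{\log(1/s)-1}{s\log(1/s)},\qquad P\le R,\qquad (jR-P)'=P^2-jR^2 .$$
\end{lem}

\begin{dem}
Let $s\in(0,v]$ be such that $K>0$ on $(0,s]$; this holds for small $s$. Then $h$ is strictly decreasing on $[0,s]$. The function
$$\varphi=\bigl(\Gamma(f)-h(s)\bigr)\mathbf 1_{\{f>f^*(s)\}}$$
is Lipschitz and nonnegative, and $\mu(\varphi>0)=s$. We have
$$\int\varphi=K(s)-sh(s)>0,\qquad
\int\varphi^2=\int_0^sh^2-2h(s)K(s)+sh(s)^2 .$$
By (\ref{energy}) and (\ref{volterra}),
$$\frac12\int|\nabla\varphi|^2=\int_0^s\frac{K^2}{j\Phi}\,d\rho
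=-\int_0^sK\,dh=\int_0^sh^2-h(s)K(s).$$
Thus $\frac12\int|\nabla\varphi|^2-\int\varphi^2=h(s)\int\varphi$. Theorem \ref{tSV}, with $s$ in place of $v$, gives
$$h(s)\ge\frac{\log(1/s)-1}{s}\bigl(K(s)-sh(s)\bigr).$$
This is the lower bound for $R(s)$. Since $s\le1/e$, it implies $h(s)\ge0$. So $K$ is nondecreasing as long as it is positive, and therefore $K>0$ on all of $(0,v]$.

The function $h\Phi-f^*K$ vanishes at $0$, and
$$d(h\Phi-f^*K)=(1-1/j)K\,d\rho\ge0 .$$
Hence $P\le R$. Finally,
$$dP=-\frac{d\rho}{\Phi}-P^2ds,\qquad dR=-\frac{d\rho}{j\Phi}-R^2ds .$$
So $jR-P$ is $C^1$ and has the stated derivative.
\end{dem}

\subsubsection{Comparison with the model}

Put $W=jR-P$ and $W_0=jR_0-P_0$. On $(0,\min(v,v_j))$, Lemmas \ref{lmodel} and \ref{lR} give $R\ge R_0$, $P\le R$ and $P_0\le R_0$. They also give
\begin{align*}
\bigl(\Phi\Phi_0(W-W_0)\bigr)'
&=\Phi\Phi_0\bigl[(P+P_0)(W-W_0)+P^2-P_0^2-j(R^2-R_0^2)\bigr]\\
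&=j\,\Phi\Phi_0\,(R-R_0)(P+P_0-R-R_0)\ \le\ 0 .
\end{align*}
As $s\to0$ we have $\Phi=O(s)$ and $\Phi_0\to0$, while $P,R,P_0,R_0$ are all $O(1/s)$. So $\Phi\Phi_0(W-W_0)$ tends to $0$, and consequently $W\le W_0$. It follows that
\begin{equation}\label{PP}
P=jR-W\ \ge\ jR_0-W_0=P_0 .
\end{equation}
If $v<v_j$, letting $s\to v$ gives $0=P(v)\ge P_0(v)>0$, a contradiction. This proves (\ref{goal}). With Lemma \ref{lCP}, it completes the proof of Theorem \ref{tFK}. \hfill$\blacksquare$

\begin{rem}
By (\ref{PP}), $\Phi/\Phi_0$ is nondecreasing on $(0,v_j)$. So $\Phi(s)/\Phi(v)\le\Phi_0(s)/\Phi_0(v_j)$ on this interval. The Hardy--Littlewood--P\'olya majorization theorem then gives a reverse H\"older inequality of the type introduced by Chiti \cite{Ch}: for all $p\ge1$,
$$\frac{\|f\|_{L^p}}{\|f\|_{L^1}}\le
\frac{\bigl(\int_{a_j}^\infty F_j^p\,e^{-x}dx\bigr)^{1/p}}{\int_{a_j}^\infty F_j\,e^{-x}dx}.$$
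\end{rem}

\section{Almost extremal domains}

We now prove Theorem \ref{tST}. The function $G$ will be essentially the first eigenfunction of $\Omega$ on $\Omega$, and $x-1$ outside. The letter $C$ and the symbol $O(\cdot)$ stand for universal constants. We assume $\ep\le1$ and put $\eta=\ep^{1/4}$.

Let $f$ be the positive first eigenfunction of $\Omega$, extended by zero and normalized by $\int f=1/e$. Its eigenvalue $\lambda$ lies in $[2,2+\ep]$ by Theorem \ref{tFK}. Jensen's inequality and the logarithmic Sobolev inequality of Bakry and \'Emery \cite{BE}, valid when $\Ric\ge1$, give
$$\Bigl(\int f^2\Bigr)\log\frac{\int f^2}{(\int f)^2}
\le\int f^2\log\frac{f^2}{\int f^2}\le2\int|\nabla f|^2=2\lambda\int f^2 .$$
Hence $e^{-2}\le\int f^2\le C$, and
$$\delta:=\frac12\int|\nabla f|^2-\int f^2\le C\ep .$$
Inequality (\ref{SV}) with $v=\mu(\Omega)$ gives $\log(1/\mu(\Omega))-1\le e\delta$. Therefore $\mu(\Omega)\ge1/e-C\ep$.

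We now use the notation of Section \ref{sR} with $\varphi=f$, $v=1/e$ and $a=1$. In this case $0\le r\le1$, and by (\ref{constraint}),
\begin{equation}\label{DN}
D=2(N+r),\qquad N=e^r(m_1\sigma-f),\qquad 0\le m_1\le y^2/2 .
\end{equation}

\begin{lem}\label{lS}
Let $B=\{r>\eta\}=\{x<1-\eta\}$. Then $\mu(\Omega\cap B)\le C\eta^2$,
$$\|f\|_{L^2(B)}+\|N\|_{L^2(B)}+\|\nabla x-Z\|_{L^2(B)}\le C\eta,
\qquad\text{and}\qquad \int r=\frac1e+O(\eta^2).$$
\end{lem}

\begin{dem}
We have $e^r-1-r\ge r^2/2$ and $r^2\le2r^2f^2+2r(f-1)^2$. Theorem \ref{tR} therefore gives
\begin{equation}\label{small}
\int f^2r^2+\int_\Omega r^2+\int y^3\sigma^2+\int_{\{x<1\}}|\nabla^Tx|^2\le C\eta^4 .
\end{equation}
This implies the bounds on $\mu(\Omega\cap B)$ and on $\|f\|_{L^2(B)}$. With (\ref{DN}), it implies the bound on $\|N\|_{L^2(B)}$.

On $\{0<x<1\}$, formula (\ref{DQ}) reads $\partial_\nu x=q(1+N-x\sigma)$. Hence
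$$|\nabla x-Z|^2=|\nabla^Tx|^2+2x(N-x\sigma)^2\le|\nabla^Tx|^2+4N^2+4y^3\sigma^2$$
on this set. On $\{x=0\}$ both $\nabla x$ and $Z$ vanish. The bound on $\nabla x-Z$ follows.

Finally, $\int D=0$ and (\ref{DN}) give
$$\int r=-\int N=\int f+\int f(e^r-1)-\int e^rm_1\sigma .$$
The last two integrals are $O(\eta^2)$ by (\ref{small}).
\end{dem}

Put $w=(r-\eta)_+$. This Lipschitz function vanishes outside $B$ and satisfies $|w-r|\le\eta$ and $\nabla w=-\mathbf 1_B\nabla x$. Since $|Z|^2\le2$ on $B$, Lemma \ref{lS} and (\ref{DN}) give
$$\int|\nabla w|^2=-\int\langle\nabla w,Z\rangle+O(\eta)
=\int wD+O(\eta)=2\int w^2+O(\eta).$$
The same lemma gives $\int w=1/e+O(\eta)$ and $\int fw=O(\eta)$. It also gives
$$\Bigl|\int\langle\nabla f,\nabla w\rangle\Bigr|
\le\|\nabla f\|_{L^2}\Bigl(\|\nabla x-Z\|_{L^2(B)}+\sqrt{2\mu(\Omega\cap B)}\Bigr)\le C\eta .$$

If $\ep_0$ is small enough, the number $\kappa=\int f/\int w$ is positive and equal to $1+O(\eta)$. Define
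$$G=f-\kappa w .$$
Then $\int G=0$. The preceding estimates show that $\int G^2\ge e^{-2}-C\eta$ and
$$\int|\nabla G|^2=2\int G^2+O(\eta).$$
This gives the bound on the Rayleigh quotient of $G$, and hence the bound on $\lambda_1(M)$.

Finally, $G\le0$ outside $\Omega$, and $G=f>0$ on $\Omega\setminus B$. So $\{G>0\}\subset\Omega$ and
$$\mu\bigl(\Omega\setminus\{G>0\}\bigr)\le\mu(\Omega\cap B)\le C\ep^{1/2}.$$
Theorem \ref{tST} is proved. \hfill$\blacksquare$

\end{document}
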